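\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline{F}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\hVAR}{\mathrm{hVAR}}
\newcommand{\hNAAR}{\mathrm{hNAAR}}

\title{Causal direction in extremes of time series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a bivariate autoregression, linear or nonlinear, driven by heavy-tailed noise. Bodik, Pawlas and Palu\v{s} showed that its causal tail coefficient equals one in a causal direction and is smaller than one in a non-causal direction. We give a short proof of this result under the same hypotheses. It uses one union bound and the independence of the newest noise variable from the past. It needs no max-sum equivalence, no tail asymptotics for infinite series and no theory of associated random variables, and a single argument settles the non-causal direction for both models. We also show that the limit defining the coefficient exists in that direction, compute it, and extend the inequality to confounders and unequal tails.
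\end{abstract}

\noindent\textbf{Keywords:} Granger causality, causal tail coefficient, nonlinear time series, regular variation, union bound

\section{Introduction}

Granger causality asks whether the past of one time series carries information about the future of another \citep{Granger}. When the noise is heavy-tailed, the answer can often be read from the largest observations. A very large value of the cause is passed on to the effect, while a very large value of the effect may come from its own noise.

\citet{Gnecco} measured this asymmetry by the causal tail coefficient and computed it in linear structural causal models. \citet{Routh} extend the computation to homogeneous structural equations, \citet{Leimenstoll} allow unequal tail indices, and \citet{Bucher} develop inference for the coefficient. The structural models in these works have finitely many noise variables. In a stationary time series, infinitely many of them act on each observation. \citet{BPP}, henceforth BPP, adapted the coefficient to this setting and proved that it identifies the causal direction. \citet{BodikPasche} later obtained related equivalences for a different coefficient, which also conditions on the past of the effect.

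The aim of this paper is a simpler proof of the main result of BPP, their Theorems 1 and 2. We know of no earlier proof other than the original one.

The rest of this section recalls that proof, explains our idea on an example and fixes notation. Section~\ref{sec:main} states the models and the two theorems. Section~\ref{sec:ext} gives two complements. Appendix~\ref{app:aux} contains two elementary estimates, from which Appendix~\ref{app:proofs} derives all the theorems.

\subsection{Existing work on the causal tail coefficient for time series}\label{sec:existing}

Let $(\X,\Y)^\top=((X_t,Y_t)^\top,t\in\mathbb Z)$ be strictly stationary, with marginal distribution functions $F_X,F_Y$. The coefficient of BPP with extremal delay $p\in\mathbb N$ is
\begin{equation}\label{eq:gamma}
\Gamma^{time}_{\X\to\Y}(p)=\lim_{u\to1^-}\E\Big[\max_{0\le t\le p}F_Y(Y_t)\;\Big|\;F_X(X_0)>u\Big].
\end{equation}

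For the causal direction in the linear model, BPP apply the association inequality of \citet{Esary} and pass to infinite sums (their Proposition 1). Most of their work goes into the non-causal direction. In the linear model, they find the limiting law of one infinite series given that another is large (their Proposition 2). This takes three lemmas, a truncation argument and then a variant with absolute values. In the nonlinear model, they combine a tail comparison (their Proposition 3) with a decomposition into three events and a case distinction. Both arguments rely on max-sum equivalence for infinite series, for which see \citet[Section 4.5]{Resnick}.

We use none of these results, but we keep three elementary steps from BPP: the domination of the nonlinear model by a linear one, the splitting of $Y_s$ into a multiple of $X_0$ and a remainder, and the one-line treatment of the causal direction in the nonlinear model. The intuition that the effect can be large because of its own noise is also theirs and goes back to \citet{Gnecco}. Bounding the tail of a series by assigning a threshold to each term is a standard device. Our contribution is the observation that this crude bound is enough for both theorems.

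\subsection{Motivating example and the main idea}\label{sec:idea}

The introductory example of BPP is
\[
X_t=\tfrac12X_{t-1}+\eps^X_t,\qquad Y_t=\tfrac12Y_{t-1}+\sqrt{X_{t-5}}+\eps^Y_t,
\]
where the noise is iid with $\pr(\eps>v)=1/v$ for $v\ge1$. The event $\{\eps_0^Y>v\}$ is contained in $\{Y_0>v\}$, and on it $\X$ keeps its usual law. Suppose we know that $\pr(Y_0>v)\le C/v$ for some constant $C$. Then this one event makes up at least a fraction $1/C$ of $\{Y_0>v\}$, so
\[
1-\E\Big[\max_{0\le t\le p}F_X(X_t)\;\Big|\;Y_0>v\Big]\ge\frac1C\Big(1-\E\max_{0\le t\le p}F_X(X_t)\Big)>0 .
\]
The other ways in which $Y_0$ can be large never have to be examined. Since the value of $C$ is irrelevant, a union bound will provide it. The same union bound handles the causal direction in the linear model, because it replaces conditioning on an infinite series by conditioning on one noise variable.

\subsection{Preliminaries and notation}

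We write $F$ for the distribution function of the noise and $\Fb=1-F$. The notation $\eps\sim\RV(\theta)$, with $\theta>0$, means that $\Fb$ is positive and
\begin{equation}\label{eq:rv}
\Fb(ax)/\Fb(x)\to a^{-\theta}\quad\text{as }x\to\infty,\qquad\text{for every }a>0 .
\end{equation}
This definition is the only fact about regular variation that we use. We assume neither continuity of $F$ nor a balance between its two tails. Put $x^+=\max(x,0)$, and list the noise variables up to time $0$, from the newest to the oldest, as
\[
\xi_{2i}=\eps^Y_{-i},\qquad \xi_{2i+1}=\eps^X_{-i},\qquad i\ge0 .
\]

\section{The causal tail coefficient for time series}\label{sec:main}

\subsection{Models}

The two models are those of BPP. In both, the variables $\eps^X_t,\eps^Y_t$, $t\in\mathbb Z$, are iid $\RV(\theta)$. As usual for an autoregression, and as in the proofs of BPP, the noise from time $t$ on is independent of the values of the process before time $t$.

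\begin{definition}[Heavy-tailed VAR model]
The $\hVAR(q,\theta)$ model is
\[
X_t=\sum_{i=1}^q(\alpha_iX_{t-i}+\gamma_iY_{t-i})+\eps^X_t,\qquad
Y_t=\sum_{i=1}^q(\beta_iY_{t-i}+\delta_iX_{t-i})+\eps^Y_t,
\]
with non-negative coefficients. It is stable, meaning that $I-A(z)$ is invertible for $|z|\le1$, where $A(z)=\sum_{i=1}^q\left(\begin{smallmatrix}\alpha_i&\gamma_i\\ \delta_i&\beta_i\end{smallmatrix}\right)z^i$. The process is given by its almost surely convergent causal representation
\begin{equation}\label{eq:ma}
(X_t,Y_t)^\top=\sum_{i\ge0}\Psi_i\,(\eps^X_{t-i},\eps^Y_{t-i})^\top,\qquad\sum_{i\ge0}\Psi_iz^i=(I-A(z))^{-1}.
\end{equation}
Here $\X$ causes $\Y$ if some $\delta_i>0$, and $\Y$ causes $\X$ if some $\gamma_i>0$.
\end{definition}

The entries of $\Psi_i$ are non-negative, since $(I-A(z))^{-1}=\sum_kA(z)^k$ near $0$. They decay geometrically, since this function is analytic on a disc of radius larger than one. In particular, the summability condition that BPP add to the definition holds automatically.

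\begin{definition}[Heavy-tailed NAAR model]
The $\hNAAR(q,\theta)$ model is a strictly stationary solution of
\[
X_t=f_1(X_{t-1})+f_2(Y_{t-q})+\eps^X_t,\qquad Y_t=g_1(Y_{t-1})+g_2(X_{t-q})+\eps^Y_t,
\]
with non-negative noise. Each $h\in\{f_1,f_2,g_1,g_2\}$ is either zero, or continuous and non-negative with $\lim_{x\to\infty}h(x)=\infty$ and $\lim_{x\to\infty}h(x)/x<1$. Here $\X$ causes $\Y$ if $g_2$ is non-constant on the support of $X_0$, and $\Y$ causes $\X$ if $f_2$ is non-constant on the support of $Y_0$.
\end{definition}

As $X_0\ge\eps_0^X$ and $Y_0\ge\eps^Y_0$ are unbounded, these two conditions say that $g_2\not\equiv0$ and that $f_2\not\equiv0$, respectively. So in either model, $\Y$ fails to cause $\X$ exactly when $\Y$ is absent from the equation for $X_t$.

\subsection{Causal direction}

The following two statements form the main result of BPP. The first one allows causation in both directions.

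\begin{theorem}[BPP, Theorem 1]\label{thm:1}
In the $\hVAR(q,\theta)$ and $\hNAAR(q,\theta)$ models, $\Gamma^{time}_{\X\to\Y}(q)=1$ whenever $\X$ causes $\Y$.
\end{theorem}

\begin{theorem}[BPP, Theorem 2]\label{thm:2}
In the $\hVAR(q,\theta)$ and $\hNAAR(q,\theta)$ models, $\Gamma^{time}_{\Y\to\X}(p)<1$ for every $p\in\mathbb N$ whenever $\Y$ does not cause $\X$.
\end{theorem}

Both are proved in Appendix~\ref{app:proofs}. In Theorem~\ref{thm:2}, BPP take the existence of the limit for granted. Our proof shows that the upper limit is smaller than one, and Theorem~\ref{thm:3} below supplies the existence.

\section{Properties and extensions}\label{sec:ext}

\subsection{Existence and value of the limit}

Suppose that $\Y$ does not cause $\X$. In the linear model, let $w_j$ be the coefficient of $\xi_j$ in the causal representation of $Y_0$. In the nonlinear model, define $w_j$ in the same way after replacing each $h$ by the linear function with slope $\lim_{x\to\infty}h(x)/x$. Say that $\xi_j$ \emph{reaches} a variable if a chain of non-zero terms in the original equations leads from $\xi_j$ to that variable. Let $J$ be the set of those $j$ for which $\xi_j$ reaches none of $X_0,\dots,X_p$. Note that $0\in J$ and $w_0=1$.

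\begin{theorem}\label{thm:3}
Under the hypotheses of Theorem~\ref{thm:2}, the limit $\Gamma^{time}_{\Y\to\X}(p)$ exists, and
\[
1-\Gamma^{time}_{\Y\to\X}(p)=\Big(1-\E\max_{0\le t\le p}F_X(X_t)\Big)\frac{\sum_{j\in J}w_j^\theta}{\sum_{j\ge0}w_j^\theta}.
\]
\end{theorem}

This is a time series analogue of the formulas of \citet[Lemma 1]{Gnecco} and \citet{Routh} for finite graphs. Appendix~\ref{app:proofs} obtains it from the same union bound by dominated convergence.

\begin{example}
In Subsection~\ref{sec:idea} the square root has slope zero, so $w_j=0$ for odd $j$ and $\Gamma^{time}_{\Y\to\X}(p)=\E\max_{0\le t\le p}F_X(X_t)$. If $\sqrt{X_{t-5}}$ is replaced by $X_{t-1}/2$, then $w_{2i}=2^{-i}$, $w_{2i+1}=i2^{-i}$, and the fraction in Theorem~\ref{thm:3} is $1/2$. This confirms the informal computation in Example 1 of BPP.
\end{example}

\subsection{Common causes and unequal tails}

The proof of Theorem~\ref{thm:2} needs only upper bounds on the tails of the noise variables other than $\eps^Y_0$. It therefore gives more.

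\begin{theorem}\label{thm:4}
Let $\X,\Y$ be two coordinates of a stable vector autoregression of any finite dimension, given by its causal representation. Let all noise variables be independent, with laws that do not depend on time. Assume that
\begin{itemize}
\item $\eps^Y_0\sim\RV(\theta)$ has tail $\Fb$, and $\eps^X_0$ is unbounded above;
\item every noise variable $\eps$ satisfies $\pr(|\eps|>x)=O(\Fb(x))$, where $|\eps|$ may be replaced by $\eps$ if all coefficients are non-negative;
\item the noise of $\Y$ does not occur in the causal representation of $\X$.
\end{itemize}
Then, for every $p\in\mathbb N$, the upper limit in the definition of $\Gamma^{time}_{\Y\to\X}(p)$ is smaller than one.
\end{theorem}

See Appendix~\ref{app:proofs} for the proof. For non-negative coefficients, this covers the common cause considered in Theorem 4 of BPP. It also gives the inequality in the first item of their Claim 1, on Student noise with unequal degrees of freedom, which they state without a rigorous proof. Related results for finite structural causal models are in \citet{Leimenstoll}.

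\section{Conclusion}

Identifying the causal direction requires only the order of magnitude of the marginal tails. Once the tail of the effect is known to be comparable to that of its noise, the newest noise variable alone keeps the coefficient in the non-causal direction away from one. Exact tail asymptotics are needed only to show that the limit exists and to evaluate it.

\appendix

\section{Auxiliary propositions}\label{app:aux}

\begin{proposition}[A large value needs a large noise variable]\label{prop:cover}
Consider the $\hVAR(q,\theta)$ model, or the $\hNAAR(q,\theta)$ model with $f_2\equiv0$, and let $V\in\{X_0,Y_0\}$. There are constants $\eta,C>0$ and $r,\kappa\in(0,1)$ such that, for all large $v$, the thresholds $v_j=\eta r^{-j}v$ satisfy
\begin{equation}\label{eq:cover}
\{V>v\}\subseteq\bigcup_{j\ge0}\{\xi_j>v_j\}\ \text{ a.s.},\qquad\Fb(v_j)\le C\kappa^j\,\Fb(v)\ \text{ for all }j\ge0 .
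\end{equation}
In particular, $\pr(V>v)\le\sum_j\Fb(v_j)=O(\Fb(v))$.
\end{proposition}

\begin{proof}
First, there are $K>0$ and $r\in(0,1)$ with
\begin{equation}\label{eq:envelope}
V\le K+K\sum_{j\ge0}r^{2j}\xi_j^+\quad\text{a.s.}
\end{equation}
In the linear model, this is the geometric decay in \eqref{eq:ma}. In the nonlinear model, all variables are non-negative, and there are $L>0$ and $c\in(0,1)$ with $h(x)\le L+cx$ for all $x\ge0$ and $h\in\{f_1,g_1,g_2\}$. Iterating the equations gives
\[
X_t\le\sum_{i\ge0}c^i(L+\eps^X_{t-i}),\qquad Y_0\le\sum_{i\ge0}c^i(2L+\eps^Y_{-i}+cX_{-q-i}),
\]
because the remainders $c^nX_{t-n}$ and $c^nY_{-n}$ tend to zero in probability by stationarity. After the first bound is inserted into the second, $\eps^X_{-q-i}$ has coefficient $(i+1)c^{i+1}$. All coefficients thus decay geometrically, which gives \eqref{eq:envelope}.

Now put $\eta=(1-r)/(2K)$. If $\xi_j\le v_j$ for all $j$, then $V\le K+K\eta v\sum_jr^j=K+v/2$. This proves the inclusion for $v\ge2K$. Finally, fix $\kappa\in(r^\theta,1)$. By \eqref{eq:rv}, $\Fb(x/r)\le\kappa\Fb(x)$ for all large $x$. Hence, for large $v$ and all $j$,
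\[
\Fb(v_j)\le\kappa^j\,\Fb(\eta v)\le2\eta^{-\theta}\kappa^j\,\Fb(v).\qedhere
\]
\end{proof}

\begin{proposition}[One large noise variable suffices]\label{prop:lower}
Let $W$ and $G$ be real random variables with $0\le G\le1$, and let $\eps\sim\RV(\theta)$ have tail $\Fb$ and be independent of $(W,G)$. Then
\[
\liminf_{v\to\infty}\frac{\E[G\,\ind(W+\eps>v)]}{\Fb(v)}\ge2^{-\theta}\,\E G .
\]
\end{proposition}

\begin{proof}
The numerator is at least $\E[G\,\ind(W>-v)]\,\Fb(2v)$. Apply monotone convergence and \eqref{eq:rv}.
\end{proof}

In both models, $X_0$ is the sum of $\eps^X_0$ and a function of the past, and likewise for $Y_0$. Taking $G=1$, we get
\begin{equation}\label{eq:lower}
\liminf_{v\to\infty}\pr(V>v)/\Fb(v)>0,\qquad V\in\{X_0,Y_0\}.
\end{equation}
In particular, $F_X<1$ and $F_Y<1$ everywhere.

\section{Proofs}\label{app:proofs}

\noindent\textbf{Observation.} For $V\in\{X_0,Y_0\}$, it suffices to condition on $V>v$ with $v\to\infty$, even if $V$ has atoms. Indeed, $\{F_V(V)>u\}$ has the form $\{V>v\}$ or $\{V\ge v\}$, where $v\to\infty$ as $u\to1^-$. Moreover, $\E[H\mid V\ge v]=\lim_{w\uparrow v}\E[H\mid V>w]$ for bounded $H$.

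\begin{proof}[Proof of Theorem~\ref{thm:1}]
It is enough to find $s\in\{1,\dots,q\}$ such that $\pr(Y_s\le\lambda\mid X_0>v)\to0$ for every $\lambda\in\mathbb R$. For then $\liminf_{v\to\infty}\E[F_Y(Y_s)\mid X_0>v]\ge F_Y(\lambda)$, and we let $\lambda\to\infty$.

In the nonlinear model $s=q$ works, because $Y_q\ge g_2(X_0)$ and $g_2(x)\to\infty$.

In the linear model, take $s$ with $\delta_s>0$ and write $Y_s=\delta_sX_0+R$. The remainder $R$ collects the other terms in the equation for $Y_s$. By \eqref{eq:ma}, for each $j$ we have $R=\phi_j\xi_j+R_j$, with $\phi_j\ge0$ and $R_j$ independent of $\xi_j$. For fixed $y$, the function $x\mapsto\pr(\phi_jx+R_j\le y)$ is non-increasing. Its $F$-average over $(v_j,\infty)$ is therefore at most its $F$-average over $\mathbb R$, that is, $\pr(R\le y\mid\xi_j>v_j)\le\pr(R\le y)$. Proposition~\ref{prop:cover} with $V=X_0$ now gives
\[
\pr(Y_s\le\lambda,\ X_0>v)\le\sum_{j\ge0}\pr(R\le\lambda-\delta_sv,\ \xi_j>v_j)\le\pr(R\le\lambda-\delta_sv)\sum_{j\ge0}\Fb(v_j)=o(\Fb(v)).
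\]
Divide by $\pr(X_0>v)$ and use \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $G=1-\max_{0\le t\le p}F_X(X_t)$, which is strictly positive, and let $W=Y_0-\eps_0^Y$. Since $\Y$ is absent from the equation for $X_t$, the pair $(W,G)$ is a function of the process before time $0$ and of $\eps^X_0,\dots,\eps^X_p$. It is therefore independent of $\eps^Y_0$. In the product
\[
\E[G\mid Y_0>v]=\frac{\E[G\,\ind(W+\eps^Y_0>v)]}{\Fb(v)}\cdot\frac{\Fb(v)}{\pr(Y_0>v)},
\]
the first factor has a positive lower limit by Proposition~\ref{prop:lower}, and so does the second by Proposition~\ref{prop:cover}. Hence $\limsup_{v\to\infty}\E[1-G\mid Y_0>v]<1$.
\end{proof}

The two remaining proofs concern Section~\ref{sec:ext}.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Keep $G$ as above and fix $j$. Replace $\xi_j$ by a number $x>0$ and run the equations again from the time of $\xi_j$, leaving the earlier values of the process and all other noise variables unchanged. This defines random functions $Y_0(x)$ and $G(x)$, which are independent of $\xi_j$ and equal $Y_0$ and $G$ when $x=\xi_j$. By induction on time, a variable tends to infinity with $x$ if $\xi_j$ reaches it, and does not depend on $x$ otherwise. By the same induction, its ratio to $x$ tends to the coefficient of $\xi_j$ in the linearised model. Thus, as $x\to\infty$,
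\[
Y_0(x)/x\to w_j,\qquad G(x)\to G\,\ind(j\in J).
\]
Take the thresholds of Proposition~\ref{prop:cover} for $V=Y_0$. In the nonlinear model the slopes are at most $c$, so in both models the derivation of \eqref{eq:envelope} gives $w_j\le Kr^{2j}$. In particular $w_jv_j\le v$.

Split $\{Y_0>v\}$ according to the first $j$ with $\xi_j>v_j$, and integrate out $\xi_j$:
\[
\frac{\E[G\,\ind(Y_0>v)]}{\Fb(v)}=\sum_{j\ge0}\E\bigg[\frac{\ind(\xi_i\le v_i\text{ for all }i<j)}{\Fb(v)}\int_{D_j}G(x)\,\mathrm dF(x)\bigg],
\]
where $D_j=\{x>v_j:Y_0(x)>v\}$. By \eqref{eq:cover}, the $j$-th bracket is at most $C\kappa^j$.

Fix $j$, an outcome and $\zeta>0$. For large $v$, the indicator equals one and $|Y_0(x)/x-w_j|\le\zeta$ for all $x>v_j$. Then $D_j\subseteq(v/(w_j+\zeta),\infty)$, and if $\zeta<w_j$, also $D_j\supseteq(v/(w_j-\zeta),\infty)$. Using \eqref{eq:rv} and letting $\zeta\to0$, we see that the bracket tends to $w_j^\theta\,G\,\ind(j\in J)$. By dominated convergence, the sum tends to $\E G\sum_{j\in J}w_j^\theta$.

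The same argument with the constant $1$ in place of $G$ gives $\pr(Y_0>v)/\Fb(v)\to\sum_{j\ge0}w_j^\theta\in[1,\infty)$. The quotient of the two limits is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
List the noise variables of all coordinates up to time $0$ as $\xi_0,\xi_1,\dots$, from the newest to the oldest. Stability gives \eqref{eq:envelope} for $V=Y_0$ with $|\xi_j|$ in place of $\xi_j^+$. With the same thresholds as before,
\[
\pr(Y_0>v)\le\sum_{j\ge0}\pr(|\xi_j|>v_j)=O\Big(\sum_{j\ge0}\Fb(v_j)\Big)=O(\Fb(v)).
\]
For non-negative coefficients, $\xi_j^+$ can be kept throughout. Since $\eps^X_0$ is unbounded above and independent of $X_0-\eps_0^X$, we have $F_X<1$ everywhere, so $G>0$. By the last assumption, $\eps_0^Y$ is independent of $(Y_0-\eps^Y_0,G)$. The proof of Theorem~\ref{thm:2} now applies unchanged.
\end{proof}

\end{document}
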